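\documentclass{scrartcl}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}
\allowdisplaybreaks

\newcommand{\trw}{\mathsf{tw}}
\newcommand{\pw}{\mathsf{pw}}
\newcommand{\cw}{\mathsf{cw}}
\newcommand{\bis}{\mathsf{bis}}
\newcommand{\sep}{\mathsf{sep}}
\newcommand{\inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Pr}[1]{\mathbb{P}\!\left(#1\right)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\begin{document}
\title{The Width of Tangled Paths: Tight Bounds and Sharp Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
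\maketitle

\begin{abstract}
The tangled path $\cp(n,q)$ is the union of an $n$-vertex path and a copy of it relabelled by a Mallows permutation with parameter $q$. Enright, Meeks, Pettersson and Sylvester found its treewidth and cutwidth up to a logarithmic factor. We determine both up to a constant factor for every $q$. Throughout the range $\log n\ll 1/(1-q)\ll n$ we also determine them asymptotically: the cutwidth is $(\pi^2/4-1+o(1))/(1-q)$, and the treewidth is $(\tau+o(1))/(1-q)$ for a strictly smaller constant $\tau$ defined through an integral equation. Finally, we show that the threshold for being an expander is $1-q=\Theta(1/n)$.
\end{abstract}

\section{Introduction}

A permutation $\sigma\in S_n$ gives two paths on $[n]=\{1,\dots,n\}$, one visiting $1,\dots,n$ in order and the other visiting $\sigma(1),\dots,\sigma(n)$. Their union has maximum degree at most four, and it can be anything from a path to an expander. To interpolate between these extremes, Enright, Meeks, Pettersson and Sylvester \cite{EMPS} drew $\sigma$ from the \emph{Mallows measure}
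\[
\mu_{n,q}(\sigma)=q^{\inv(\sigma)}/Z_{n,q},\qquad 0\le q\le 1,
\]
where $\inv(\sigma)$ counts the pairs $i<j$ with $\sigma(i)>\sigma(j)$ and $Z_{n,q}$ normalises. The resulting simple graph is the \emph{tangled path} $\cp(n,q)$.

The main result of \cite{EMPS} concerns the treewidth $\trw$ and the cutwidth $\cw$. When $1-q=\Omega((\log\log n)^2/\log n)$, both are shown to have order $1+\sqrt{\log n/\log(1/q)}$. For larger $q$ the bounds are $\Omega(\min\{n,\frac1{1-q}\})$ and $O(\frac1{1-q}\log\frac1{1-q})$, and closing this gap is posed as an open problem. We close it, and then identify the leading constants in the intermediate regime between the path-like graphs and the expanders.

\subsection{Our Results}

We allow $q=q(n)$, and \emph{w.h.p.} means with probability tending to $1$ as $n\to\infty$. Logarithms are natural. The pathwidth $\pw$ and the other parameters below are defined in Section \ref{sec:widths}.

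\begin{theorem}\label{thm:order}
There are absolute constants $c_1,c_2>0$ such that, for any $0\le q\le1$, w.h.p.
\[
c_1W\le \trw(\cp(n,q))\le\cw(\cp(n,q))\le c_2W,\quad\text{where}\quad
W=\min\left\{n,\ \frac1{1-q}+\sqrt{\frac{\log n}{\log(1/q)}}\right\}.
\]
\end{theorem}

Here $W=1$ if $q=0$, and $W=n$ if $q=1$. Our main theorem gives the asymptotics whenever the term $1/(1-q)$ dominates. It also covers the bisection width $\bis$ and the least size $\sep_\alpha$ of an $\alpha$-balanced vertex separator.

\begin{theorem}\label{thm:sharp}
Suppose that $(1-q)\log n\to0$ and $(1-q)n\to\infty$, and let $G=\cp(n,q)$. Then, in probability,
\[
(1-q)\,\cw(G),\ \ (1-q)\,\bis(G)\ \longrightarrow\ \kappa:=\frac{\pi^2}4-1=1.467\ldots
\]
Moreover, there is an absolute constant $\tau$, with $\kappa/2\le\tau\le2\log2<\kappa$, such that for any fixed $1/2<\alpha<1$, in probability,
\[
(1-q)\,\trw(G),\ \ (1-q)\,\pw(G),\ \ (1-q)\,\sep_\alpha(G)\ \longrightarrow\ \tau .
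\]
\end{theorem}

The constant $\tau$ is the limit of the integrals $\gamma_L$ defined in Section \ref{sec:unique}; we have no closed form for it. Both hypotheses are at the right scale. By Theorem \ref{thm:order}, $(1-q)\trw$ and $(1-q)\cw$ tend to infinity if $q\to1$ with $(1-q)\log n\to\infty$, and tend to zero if $(1-q)n\to0$.

In \cite{EMPS} the graph is shown to be an expander for $q\ge1-\frac1{50n}$, and it is suggested that $1-\Theta(1/n)$ is the threshold. We confirm this. Write $\varphi$ for the vertex isoperimetric number.

\begin{theorem}\label{thm:expander}
For every $C>0$ there is $c>0$ such that if $(1-q)n\le C$ then w.h.p.\ $\varphi(\cp(n,q))\ge c$. If $(1-q)n\to\infty$ then $\varphi(\cp(n,q))\to0$ in probability.
\end{theorem}

Theorems \ref{thm:order} and \ref{thm:expander} have short proofs, and most of the paper is devoted to Theorem \ref{thm:sharp}. At scale $1/(1-q)$ the graph looks like a $4$-regular tree whose vertices carry positions. A cheap balanced cut is an interface between a left part and a right part of the graph. We show that the cheapest interface is computed by a recursion on the tree, and that it can be moved across the whole graph at no extra leading-order cost. For edge cuts the recursion has an exact solution, which produces the value $\pi^2/4-1$.

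\subsection{Further Related Work}

The closest work is \cite{EMPS}, from which we take the idea of bounding treewidth from below through consecutive patterns, and of counting vertex sets by their boundaries in the two paths. The union of the two paths is also known as the incidence graph of a permutation \cite{AR}.

Our one-point estimates for Mallows permutations are variants of known facts, and we reprove them in the form needed. Gladkich and Peled \cite{GP} give concentration bounds for the number of $l\le i$ with $\sigma(l)>i$. Starr \cite{Starr} found the limit shape for $1-q=\Theta(1/n)$, and Bufetov and Chen \cite{BC} study the counts $N(i,j)$ of Section \ref{sec:order} in detail in that regime. For the logistic shape near the diagonal see \cite{JR}.

The recursion in Section \ref{sec:cavity} is an instance of the zero-temperature cavity method \cite{MP}. Trapping a monotone recursion between its extreme boundary conditions is a standard way of making such calculations rigorous \cite{AB,DM}. Our uniqueness proof uses the sliding method of Berestycki and Nirenberg \cite{BN}. Related wave equations arise for spatially coupled codes \cite{KRU}.

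\subsection{Outline of the Paper}

Section \ref{sec:prelim} collects notation and standard facts, and Section \ref{sec:order} proves Theorems \ref{thm:order} and \ref{thm:expander}. Section \ref{sec:local} describes the graph at scale $1/(1-q)$. Section \ref{sec:cavity}, which is purely analytic, studies the recursion and evaluates $\kappa$. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Section \ref{sec:open} lists open problems.

\section{Notation and Preliminaries}\label{sec:prelim}

Throughout we put
\[
w=1/\log(1/q)\in[0,\infty],\qquad\text{so that}\qquad q=\mathrm e^{-1/w}\quad\text{and}\quad w\le \frac1{1-q}\le w+1 .
\]
We write $\preceq$ for stochastic domination, and $\rho(x)=\mathrm e^x/(1+\mathrm e^x)^2$ for the logistic density. Note that $\rho$ is even and $\int|\rho'|\le1$.

\subsection{Expansion and Width Measures}\label{sec:widths}

Let $G$ be an $n$-vertex graph. A \emph{tree decomposition} assigns a bag of vertices to each node of a tree, so that every edge lies in some bag and the bags containing any vertex form a non-empty subtree. The treewidth is the least possible maximum bag size, minus one. The pathwidth is defined in the same way with the tree required to be a path. The cutwidth is the minimum, over vertex orderings, of the largest number of edges leaving an initial segment. The bisection width is the least number of edges leaving a set of $\lfloor n/2\rfloor$ vertices.

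We let $\sep_\alpha(G)$ be the least $|S|$ over partitions $V(G)=A\cup S\cup B$ with $|A|,|B|\le\alpha n$ and no edge between $A$ and $B$. We let $\varphi(G)$ be the minimum, over $0<|A|\le n/2$, of the number of neighbours of $A$ outside $A$ divided by $|A|$.

The following are standard (see \cite{Bod,Cygan}); in the last, $\alpha>1/2$ is fixed and $n$ is large:
\begin{equation}\label{eq:widths}
\trw\le\pw\le\cw,\qquad \bis\le\cw,\qquad \sep_{2/3}\le\trw+1,\qquad \sep_\alpha\le\pw+1 .
\end{equation}
If $G$ contains a subdivision of $G'$, then each of $\trw,\pw,\cw$ is at least as large for $G$ as for $G'$.

\subsection{Mallows Permutations and Concentration}

We draw $\sigma$ as the set of \emph{points} $(i,\sigma(i))$, in \emph{column} $i$ and \emph{row} $\sigma(i)$. The multigraph $G_\sigma$ has these points as vertices. The \emph{horizontal} edge $e_i$ joins the points in columns $i$ and $i+1$, and the \emph{vertical} edge $f_i$ joins the points in rows $i$ and $i+1$. Both have \emph{index} $i$. We include $e_0,e_n,f_0,f_n$ as dangling edges with one end each, so that every point meets exactly four edges. For $\sigma\sim\mu_{n,q}$, deleting the dangling edges and merging parallel edges gives $\cp(n,q)$.

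The \emph{pattern} of $k$ consecutive columns is the element of $S_k$ recording the relative order of their values. If it is $\pi$, then $G_\sigma$ contains a subdivision of $G_\pi$ without its dangling edges \cite[Lemma 6.1]{EMPS}: keep the horizontal edges between these columns, and join successive values by paths of vertical edges.

\begin{lemma}[{\cite[Theorem 1.1, Lemma 2.5, Corollary 2.7]{BP}}]\label{lem:mallows}
Let $\sigma\sim\mu_{n,q}$. The patterns of disjoint intervals of columns are independent, and an interval of length $k$ has pattern distributed as $\mu_{k,q}$. Also $\Pr{|\sigma(i)-i|\ge t}\le2q^t$ for all $i\in[n]$ and integers $t\ge1$.
\end{lemma}

The next lemma is Azuma's inequality for the martingale that reveals one value at a time.

\begin{lemma}\label{lem:azuma}
Let $F$ be a function of independent uniform permutations of sets with $m$ elements in total. If composing any one of them with a transposition changes $F$ by at most $K$, then $\Pr{|F-\E F|\ge t}\le2\exp(-t^2/(2mK^2))$.
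\end{lemma}

\section{Expansion and the Order of Magnitude of the Width}\label{sec:order}

\subsection{Points in a Quadrant}

Let $N(i,j)=|\{l\le i:\sigma(l)>j\}|$.

\begin{lemma}\label{lem:ratio}
Let $0<q<1$ and $d=j-i$. For $\max\{0,-d\}\le h<\min\{i,n-j\}$,
\[
\lambda(h):=\frac{\Pr{N(i,j)=h+1}}{\Pr{N(i,j)=h}}
=q^{2h+1+d}\,\frac{(1-q^{i-h})(1-q^{n-j-h})}{(1-q^{h+1})(1-q^{h+d+1})}.
\]
In particular $\lambda$ is decreasing.
\end{lemma}

\begin{proof}
Consider the binary word $(\one[\sigma(l)>j])_{l\in[n]}$. Then $\inv(\sigma)$ is the number of inversions of this word, plus the inversions among the values at most $j$, plus those among the values above $j$. So each word with $n-j$ ones has probability proportional to $q$ raised to its number of inversions. If the first $i$ letters include $h$ ones, then the other letters include $h+d$ zeros. Hence $\Pr{N(i,j)=h}$ is proportional to $q^{h(h+d)}\binom ih_q\binom{n-i}{h+d}_q$, where $\binom{\cdot}{\cdot}_q$ is the Gaussian binomial coefficient. Taking ratios gives the formula.
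\end{proof}

\subsection{Expansion for \texorpdfstring{$q$}{q} Close to One}

\begin{lemma}\label{lem:expand}
For every $C>0$ there is $c>0$ such that $\Pr{\varphi(\cp(n,q))<c}\to0$ as $n\to\infty$, uniformly over all $q$ with $n\le Cw$.
\end{lemma}

\begin{proof}
Let $\eta=\mathrm e^{-C}/3$, and fix $U,V\subseteq[n]$ of the same size $u$, where $1/\eta\le u\le n/2$. Put $k=\lceil\eta u\rceil\le2\eta u$. Given $\sigma$ with $\sigma(U)=V$, choose $k$ columns in $U$ and $k$ outside $U$, pair them in increasing order, and exchange the values in each pair. The result determines the chosen columns and $\sigma$. Each exchange alters $\inv$ by at most $2n$, and so alters the probability by a factor of at most $\mathrm e^{2C}$. Therefore
\[
\Pr{\sigma(U)=V}\le\frac{\mathrm e^{2Ck}}{\binom uk\binom{n-u}k}\le\left(\frac{2\mathrm e^{2C}k^2}{un}\right)^k\le\left(\frac un\right)^{\eta u}.
\]
Choose $0<\eps\le\eta/4$ with $(2\mathrm e/\eps)^\eps\le2^{\eta/4}$. If $\varphi<\eps/4$, then some set of $u\le n/2$ points is joined to its complement by fewer than $\eps u$ edges of $G_\sigma$. By connectivity $u\ge1/\eps\ge1/\eta$. The column set $U$ and row set $V$ of these points are determined by the indices of those edges and by two further bits. So the number of possible pairs $(U,V)$ is at most
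\[
4\sum_{l\le\eps u}\binom{2n}l\le4\left(\frac{2\mathrm en}{\eps u}\right)^{\eps u}\le4\left(\frac nu\right)^{\eta u/2}.
\]
Thus $\Pr{\varphi<\eps/4}\le4\sum_{1\le u\le n/2}(u/n)^{\eta u/2}$, which tends to $0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorems \ref{thm:order} and \ref{thm:expander}}

\begin{proof}[Proof of Theorem \ref{thm:order}]
We begin with the upper bound. Since $\cw\le2n$ always, and $\cp(n,0)$ is a path, assume $0<q<1$. Order the points by column. The set $\sigma([i])$ differs from $[i]$ in $2N(i,i)$ elements, so at most $2+4N(i,i)$ edges join the first $i$ points to the rest.

If $h\ge\lfloor w\rfloor$ then $q^{h+1}\le1/\mathrm e$, so Lemma \ref{lem:ratio} with $j=i$ gives $\lambda(h)\le q^{2h+1}(1-q^{h+1})^{-2}\le q^h$. Hence
\[
\Pr{N(i,i)=\lfloor w\rfloor+k}\le q^{k(k-1)/2},
\]
which is at most $n^{-3}$ for $k\ge1+\sqrt{6w\log n}$. By a union bound over $i$ and $k$, w.h.p.\ $\cw\le6+4w+4\sqrt{6w\log n}$, as required.

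For the lower bound, observe that a $k$-vertex graph with $\varphi\ge c$ has $\sep_{2/3}\ge ck/(3+3c)$. Indeed, the smaller side $A$ satisfies $k/3-|S|\le|A|\le|S|/c$. By \eqref{eq:widths} and Lemma \ref{lem:expand} with $C=1$, there is therefore an absolute $c_0>0$ such that
\[
T_k=\{\pi\in S_k:\trw(G_\pi)\ge c_0k\}
\]
satisfies $\mu_{k,q}(T_k)\to1$ as $k\to\infty$, uniformly over $w\ge k$. In particular $|T_k|\ge k!/2$ for all $k$ at least some absolute $k_0$. It suffices to find consecutive columns with pattern in $T_k$ for some $k=\Omega(W)$.

If $w>\log n$, take $k=\lfloor\min\{n,w\}\rfloor$. Then $k\to\infty$ and $W=O(k)$, and w.h.p.\ the first $k$ columns have pattern in $T_k$.

If $w\le\log n$, take $k=\lfloor\sqrt{w\log n}\rfloor\le\log n$, so that $W\le2k+3$. If $k<k_0$, the bound $\trw\ge1$ is enough. Otherwise, as $Z_{k,q}\le k!$,
\[
\mu_{k,q}(T_k)\ge q^{k^2/2}|T_k|/k!\ge n^{-1/2}/2 .
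\]
By Lemma \ref{lem:mallows}, w.h.p.\ one of $\lfloor n/k\rfloor$ disjoint intervals has pattern in $T_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
If $(1-q)n\le C$ then $n\le2Cw$ for large $n$, and Lemma \ref{lem:expand} applies. If $(1-q)n\to\infty$ then $W=o(n)$, and Theorem \ref{thm:order} gives $\varphi\le\cw/\lfloor n/2\rfloor=o(1)$ w.h.p.
\end{proof}

\section{The Local Structure of Tangled Paths}\label{sec:local}

In this section and in Section \ref{sec:sharp} we assume the hypotheses of Theorem \ref{thm:sharp}, that is, $\log n=o(w)$ and $w=o(n)$.

A \emph{centre} is an integer $a$ with $\sqrt{nw}\le a\le n-\sqrt{nw}$. The \emph{position} of the point $(i,j)$ relative to $a$ is $((i-a)/w,(j-a)/w)$. For fixed $L>0$, the \emph{window} at $a$ is
\[
J=J(a,L)=\{i\in\mathbb Z:|i-a|\le Lw\}.
\]
A statement about a centre holds \emph{with exponential probability} if it fails with probability at most $\mathrm e^{-cw}$, for all large $n$ and all centres. Here $c>0$ may depend on the fixed parameters in the statement. Since $\log n=o(w)$, such a statement holds w.h.p.\ at all centres simultaneously.

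\subsection{Counting Points and Shuffling}

\begin{lemma}\label{lem:counts}
Fix $\eps>0$ and intervals $I,I'\subseteq\R$ such that $m=\iint_{I\times I'}\rho(x-y)\,dx\,dy$ is finite. With exponential probability, the number of points with position in $I\times I'$ is within $\eps w$ of $mw$.
\end{lemma}

\begin{proof}
First let $I=(-\infty,x]$ and $I'=(y,\infty)$, and put $z=y-x$. Then $m=\log(1+\mathrm e^{-z})$. The count is $N(i,j)$ with $j-i=zw+O(1)$, where $i/w$ and $(n-j)/w$ tend to infinity uniformly over centres. For fixed $u>\max\{0,-z\}$, Lemma \ref{lem:ratio} gives
\[
\lambda(\lfloor uw\rfloor)\to\frac1{(\mathrm e^u-1)(\mathrm e^{u+z}-1)} .
\]
This limit is strictly decreasing in $u$ and equals $1$ at $u=m$. Take $\eps$ small. As $\lambda$ is decreasing, the probabilities $\Pr{N(i,j)=h}$ decay at a fixed geometric rate as $h$ moves up from $(m+\eps/2)w$ or down from $(m-\eps/2)w$. This proves the lemma for these quadrants.

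The transposed quadrants follow because $\sigma^{-1}\sim\mu_{n,q}$. All other cases follow by inclusion--exclusion, since each row and column contains one point and $\int\rho=1$.
\end{proof}

Divide $[-L,L]$ into a fixed number $k$ of intervals $I_1,\dots,I_k$ of length $\theta=2L/k$, and let $I_0,I_{k+1}$ be the two remaining half-lines. The \emph{strip} $J_s$ consists of the $i\in[n]$ with $(i-a)/w\in I_s$. For $(s,t)\ne(0,0),(k+1,k+1)$, let $N_{st}$ be the number of points in the \emph{cell} $J_s\times J_t$, and let $\rho_{st}=\iint_{I_s\times I_t}\rho(x-y)\,dx\,dy$.

Let $\Gamma$ be the group of permutations that preserve each strip and fix every element outside $J$. The \emph{class} of $\sigma$ is $\Gamma\sigma\Gamma$. The numbers $N_{st}$ are constant on each class. We call a class \emph{$\eta$-typical} if $|N_{st}/w-\rho_{st}|\le\eta$ for all cells. By Lemma \ref{lem:counts}, for any fixed $\theta$ and $\eta$, the class of $\sigma$ is $\eta$-typical with exponential probability.

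\begin{lemma}\label{lem:shuffle}
Suppose that $F:S_n\to\R$ changes by at most $K$ when two columns of $J$, or two rows of $J$, are exchanged. Let $\bar F_\cc$ be its unweighted average over a class $\cc$. For large $n$, every class $\cc$ and every $t>0$,
\[
\Pr{|F(\sigma)-\bar F_\cc|\ge tw\ \middle|\ \sigma\in\cc}\le2\exp\left(3L\theta w-\frac{t^2w}{10LK^2}\right).
\]
\end{lemma}

\begin{proof}
For $\pi,\pi'\in\Gamma$ and large $n$,
\[
|\inv(\pi\sigma\pi')-\inv(\sigma)|\le\inv(\pi)+\inv(\pi')\le k(\theta w+2)^2\le3L\theta w^2 .
\]
So the conditional law of $\sigma$ is at most $\mathrm e^{3L\theta w}$ times the uniform law on $\cc$. The latter is the law of $\pi\sigma_0\pi'$, for a fixed $\sigma_0\in\cc$ and independent uniform $\pi,\pi'\in\Gamma$. Now apply Lemma \ref{lem:azuma} with $m=2|J|\le5Lw$.
\end{proof}

The negative term in the exponent does not depend on $\theta$. We can therefore always choose $\theta$ so small that this term dominates.

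\subsection{Local Statistics}

Given a window $J$, call an edge of index $i$ \emph{free} if $i,i+1\in J$. Every other edge is \emph{frozen}, with label $-1$ if $i<\min J$ and $+1$ if $i\ge\max J$. We obtain the graph $G^J$ from $G_\sigma$ in two steps. First delete the points whose coordinates are both below $J$ or both above $J$. Then replace each frozen edge by a \emph{stub}, carrying its label, at each of its remaining ends. Every vertex of $G^J$ has two horizontal and two vertical \emph{slots}, each holding a free edge or a stub.

The limiting object is a random tree $T_{x,y}$ whose root has position $(x,y)$. If $|x|>L$, both horizontal slots of the root hold stubs labelled $\sgn x$. Otherwise each is joined to a horizontal slot of a new vertex at position $(x,x+\xi)$, with an independent $\xi$ of density $\rho$ for each new vertex. Vertical slots are treated symmetrically. The same rule is then applied at every unused slot of every new vertex.

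A \emph{local function} $\Lambda$ is a bounded function of the ball of some fixed radius around a vertex. It may depend on the slots and the stub labels, but not on positions. Put
\[
\langle\Lambda\rangle=\iint_{\Omega_L}\rho(x-y)\,\E\Lambda(T_{x,y})\,dx\,dy,\qquad
\Omega_L=\R^2\setminus\big((-\infty,-L)^2\cup(L,\infty)^2\big).
\]
The weight $\rho(x-y)$ has finite integral over $\Omega_L$.

\begin{lemma}\label{lem:local}
Fix $L,\eps>0$ and a local function $\Lambda$. With exponential probability, $F=\sum_{v\in G^J}\Lambda(v)$ is within $\eps w$ of $\langle\Lambda\rangle w$.
\end{lemma}

\begin{proof}
An exchange of two rows or columns of $J$ alters a bounded number of balls. So Lemma \ref{lem:shuffle} applies with some $K=K(\Lambda)$. It suffices to show that for each $\theta$ there is $\eta>0$ such that
\begin{equation}\label{eq:mean}
|\bar F_\cc-\langle\Lambda\rangle w|\le C\theta w
\end{equation}
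for all $\eta$-typical classes and large $n$, where $C$ depends only on $L$ and $\Lambda$. We may then take $t=\eps/2$ and $\theta$ small.

In a uniform member of $\cc$ every point keeps its cell. The columns of each strip $J_1,\dots,J_k$ are assigned to the points of that strip by a uniform bijection, and likewise the rows, all independently. Explore the ball around a given point one slot at a time. On first meeting a point, reveal its column and row if they lie in $J$.

Only boundedly many points are met, while each strip has $\theta w+O(1)\to\infty$ elements. Hence with probability $1-o(1)$ the exploration reaches no end of a strip and closes no cycle. A horizontal step within $J_s$ leads to a uniform unrevealed point of that column strip. This point has its row in $J_t$ with probability $N_{st}/|J_s|+o(1)$.

If $\eta$ is small enough, this law of $t$ is within $\theta$ of $(\rho_{st}/\theta)_t$ in total variation. For any $x\in I_s$, the latter is within $\theta$ of the law of the index $t$ with $x+\xi\in I_t$, because $\int|\rho'|\le1$. Vertical steps are symmetric.

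So, for a point of $J_s\times J_t$ and any $(x,y)\in I_s\times I_t$, we can couple the exploration with that of $T_{x,y}$ step by step. The cells, and hence the balls, agree except with probability $O_\Lambda(\theta)+o(1)$. Summing over cells, and decreasing $\eta$ if necessary, gives \eqref{eq:mean}.
\end{proof}

\subsection{Labellings with Few Mixed Points}

A \emph{labelling} gives each edge of $G_\sigma$ a sign $\pm1$. We identify it with its set $X$ of positive edges. A point is \emph{mixed} if both signs occur on its four edges. A window $J$ is \emph{$\eps$-positive} if at most $\eps w$ edges with index in $J$ are negative, and \emph{$\eps$-negative} if at most $\eps w$ of them are positive.

\begin{lemma}\label{lem:pure}
Fix $M\ge1$ and $0<\eps<1$. There is $\delta>0$ such that the following holds with exponential probability for $J=J(a,M)$. In every labelling where at most $\delta w$ mixed points have a coordinate in $J$, the window $J$ is $\eps$-positive or $\eps$-negative.
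\end{lemma}

\begin{proof}
For $U,V\subseteq J$ of size at least $\eps w/2$, let $F_{U,V}$ be the number of points in $U\times V$. Use strips with $L=M$. If $\eta$ is small in terms of $\theta$, an $\eta$-typical class has $N_{st}\ge\frac12\rho(2M)|J_s||J_t|/w$ for $1\le s,t\le k$. So the average of $F_{U,V}$ over such a class is
\[
\sum_{s,t=1}^kN_{st}\frac{|U\cap J_s|}{|J_s|}\frac{|V\cap J_t|}{|J_t|}\ge2\zeta w,\qquad\text{where }\zeta=\rho(2M)\eps^2/16 .
\]
By Lemma \ref{lem:shuffle} with $K=2$ and $\theta$ small, conditional on any such class we have $F_{U,V}>\zeta w$ except with probability $2\mathrm e^{-cw}$. Here $c=c(M,\eps)>0$.

Call $U\subseteq J$ \emph{simple} if its indicator changes value at most $\delta w$ times along $J$. There are at most $2(3\mathrm eM/\delta)^{\delta w}$ simple sets. Choose $\delta<\zeta$ so small that there are at most $\mathrm e^{cw/2}$ pairs of them. Then, with exponential probability, $F_{U,V}>\delta w$ for all simple $U,V$ of size at least $\eps w/2$.

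Given a labelling $X$ as in the statement, let $U=\{i\in J:e_i\in X\}$ and $V=\{j\in J:f_j\in X\}$. Each change in $U$ or $V$ occurs at a mixed point, so these sets and their complements in $J$ are simple. Suppose $J$ is neither $\eps$-positive nor $\eps$-negative. Then $|U|+|V|>\eps w$ and $|J\setminus U|+|J\setminus V|>\eps w$. It follows that one of the products $U\times(J\setminus V)$ and $(J\setminus U)\times V$ has both factors of size at least $\eps w/2$. That product contains more than $\delta w$ points, all of them mixed, a contradiction.
\end{proof}

\section{The Cavity Equation}\label{sec:cavity}

We treat edge cuts and vertex cuts together. For $m_1,\dots,m_4\in\{-1,0,1\}$ let
\[
\chi_{\mathrm e}(m_1,\dots,m_4)=\min\big\{|\{i:m_i=1\}|,\ |\{i:m_i=-1\}|\big\},\qquad \chi_{\mathrm v}=\min\{1,\chi_{\mathrm e}\}.
\]
The \emph{edge model} has cost $\chi=\chi_{\mathrm e}$ and alphabet $\ca=\{-1,1\}$. The \emph{vertex model} has cost $\chi=\chi_{\mathrm v}$ and alphabet $\ca=\{-1,0,1\}$. Define $g:\ca^3\to\ca$ by
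\[
g(m_1,m_2,m_3)=\chi(-1,m_1,m_2,m_3)-\chi(1,m_1,m_2,m_3).
\]
In the edge model $g$ is the majority function. In the vertex model $g=\one[\text{some }m_i=1]-\one[\text{some }m_i=-1]$. In both, $g$ is non-decreasing in each argument.

A \emph{profile} is a measurable family $\nu=(\nu_x)_{x\in\R}$ of distributions on $\ca$. Let $(\Phi\nu)_x$ be the law of $g(m_1,m_2,m_3)$, where $\xi$ has density $\rho$ and, given $\xi$, the variables $m_1\sim\nu_x$ and $m_2,m_3\sim\nu_{x+\xi}$ are independent. The map $\Phi$ preserves $\preceq$. The \emph{energy} of a profile is
\begin{equation}\label{eq:energy}
\cb(\nu)=\iint\rho(x-y)\,\E\chi(m_1,m_2,m_3,m_4)\,dx\,dy-4\int\nu_x(1)\nu_x(-1)\,dx,
\end{equation}
where now $m_1,m_2\sim\nu_x$ and $m_3,m_4\sim\nu_y$ are independent.

\subsection{Uniqueness of Solutions}\label{sec:unique}

A profile is \emph{pinned} if $\nu_x$ is the point mass at $\sgn x$ whenever $|x|>L$. An \emph{$L$-solution} is a pinned profile with $\nu_x=(\Phi\nu)_x$ for all $|x|\le L$. Let $\nu^{0,\pm}$ be the pinned profile equal to the point mass at $\pm1$ on $[-L,L]$. Let $\nu^{r+1,\pm}$ be the pinned profile equal to $\Phi\nu^{r,\pm}$ on $[-L,L]$.

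\begin{lemma}\label{lem:unique}
In either model, for every $L>0$ there is exactly one $L$-solution $\nu^L$. Both $\nu^{r,+}$ and $\nu^{r,-}$ converge to it pointwise as $r\to\infty$.
\end{lemma}

\begin{proof}
The sequences $\nu^{r,\pm}$ are monotone in $r$, so they converge to $L$-solutions. It remains to prove uniqueness.

The equation $\nu_x=(\Phi\nu)_x$ says that $\nu_x$ is stationary for the Markov chain $m\mapsto g(m,m_2,m_3)$, with $(m_2,m_3)$ drawn as in the definition of $(\Phi\nu)_x$. This is a birth--death chain on $\ca$. So the equation says that $\nu_x(m')/\nu_x(m)=Q_m^\nu(x)$ for consecutive letters $m<m'$, where $Q_m^\nu(x)$ is the ratio of the upward to the downward transition probability. In terms of the pair $(m_2,m_3)$, the edge model has
\begin{equation}\label{eq:Qedge}
Q_{-1}^\nu(x)=\frac{\Pr{\text{both are }1}}{\Pr{\text{both are }-1}},
\end{equation}
and the vertex model has
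\[
Q_{-1}^\nu(x)=\frac{\Pr{\text{some }1}}{\Pr{\text{some }-1\text{ and no }1}},\qquad
Q_0^\nu(x)=\frac{\Pr{\text{some }1\text{ and no }-1}}{\Pr{\text{some }-1}} .
\]
Each numerator is the probability of an increasing event containing $(1,1)$ but not $(-1,-1)$. Each denominator is the probability of a decreasing event containing $(-1,-1)$ but not $(1,1)$. As functions of $x$, all are convolutions of $\rho$ with bounded functions. So for pinned $\nu$, each $Q^\nu_m$ is positive, finite and continuous on $\R$. In particular, an $L$-solution has full support at each $|x|\le L$.

Let $\nu,\nu'$ be $L$-solutions, and let $S$ be the set of $s\ge0$ such that $\nu_x\preceq\nu'_{x+s}$ for almost every $x$. This set contains $2L+1$. It is closed, because translation is continuous in $L^1_{\mathrm{loc}}$. Suppose that $s_*=\min S>0$.

For $-L-s_*<y<-L$, the law $\nu_y$ is the point mass at $-1$, whereas $\nu'_{y+s_*}(1)>0$. Since $\rho>0$ everywhere, it follows that $Q_m^\nu(x)<Q_m^{\nu'}(x+s_*)$ for all $m$ and $x$. By continuity and compactness, there is $0<s<s_*$ with
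\[
Q_m^\nu(x)<Q_m^{\nu'}(x+s)\qquad\text{for all $m$ and all }|x|\le L .
\]
If $x$ and $x+s$ both lie in $[-L,L]$, this ordering of likelihood ratios gives $\nu_x\preceq\nu'_{x+s}$. Otherwise $x<-L$ or $x+s>L$, and the same relation holds trivially. So $s\in S$, a contradiction.

Thus $0\in S$, and by symmetry $\nu=\nu'$ almost everywhere. Then $Q^\nu_m=Q^{\nu'}_m$ for all $m$, so $\nu=\nu'$ everywhere.
\end{proof}

We define $\gamma_L=\cb(\nu^L)$. We will see in Section \ref{sec:window} that $\gamma_L$ decreases to a limit as $L\to\infty$. In the vertex model this limit is $\tau$.

\subsection{The Exact Solution for Edge Cuts}

\begin{lemma}\label{lem:kappa}
In the edge model, $\gamma_L\to\pi^2/4-1$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Identify a profile with the function $p(x)=\nu_x(1)$, and consider only profiles with $p-\one_{(0,\infty)}\in L^1$. Then
\[
\cb(p)=\iint\rho(x-y)D(p(x),p(y))\,dx\,dy-4\int p(1-p),
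\]
where $D(s,t)=\E\min\{Y,4-Y\}$ and $Y$ is the sum of independent $\mathrm{Bin}(2,s)$ and $\mathrm{Bin}(2,t)$ variables. The symmetric polynomial $D$ is $2$-Lipschitz in each variable on $[0,1]^2$. Hence $\cb$ is finite and
\begin{equation}\label{eq:Blip}
|\cb(p)-\cb(p')|\le8\|p-p'\|_1 .
\end{equation}
Put $I=[-L,L]$.

\begin{claim}
Fix the values of a profile outside $I$. If exactly one profile $p^*$ with these values satisfies $p^*=\Phi p^*$ on $I$, then $p^*$ minimises $\cb$ among all profiles with these values.
\end{claim}

\begin{poc}
We have $\partial_1D(p(x),p(y))=-2\,\E g(m_1,m_2,m_3)$, where $m_1\sim\nu_x$ and $m_2,m_3\sim\nu_y$ are independent. So the derivative of $\cb$ at $p$, in a direction $\psi$ supported on $I$, is
\[
\int\psi\,\big(-4(2\Phi p-1)-4(1-2p)\big)=8\int\psi\,(p-\Phi p).
\]
The second derivative is $O(\|\psi\|_2^2)$, since $D$ is a polynomial and $\int\rho=1$. Hence, for a small absolute constant $t>0$, the map $p\mapsto p+t\one_I(\Phi p-p)$ does not increase $\cb$.

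This map preserves order. Started from $0$ or from $1$ on $I$, its iterates converge monotonically to a fixed point, which must be $p^*$. The iterates of any other $p$ lie between these two sequences, so they also converge to $p^*$. By \eqref{eq:Blip}, $\cb(p^*)\le\cb(p)$.
\end{poc}

Now let $\ell(x)=\mathrm e^x/(1+\mathrm e^x)$. With $u=\mathrm e^x$ and $v=\mathrm e^y$ we have $\rho(x-y)\,dy=u(u+v)^{-2}dv$. The substitution $v\mapsto u/v$ gives
\[
\int_0^\infty\frac{v^2\,dv}{(1+v)^2(u+v)^2}=u\int_0^\infty\frac{dv}{(1+v)^2(u+v)^2}.
\]
By \eqref{eq:Qedge} this says $Q^\ell_{-1}(x)=\mathrm e^x$. So $\Phi\ell=\ell$ on all of $\R$, and the same holds for every translate of $\ell$.

We check that $\ell$ is the only profile $p$ with $p=\Phi p$ on $I$ and $p=\ell$ outside $I$. For such a $p$, the function $p/(1-p)=Q^p_{-1}$ is positive and continuous on $I$. So $\log\frac{p(x)}{1-p(x)}-x$ attains a maximum $s$ on $I$. If $s>0$, then $p\le\ell(\cdot+s)$ everywhere, with strict inequality outside $I$. By \eqref{eq:Qedge} we get $Q^p_{-1}(x)<\mathrm e^{x+s}$ for all $x$, contradicting the choice of $s$. Thus the maximum is at most $0$. Similarly the minimum is at least $0$, so $p=\ell$.

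The claim therefore applies both to the pinned outside values, by Lemma \ref{lem:unique}, and to the outside values of $\ell$. These differ by at most $2\mathrm e^{-L}$ in $L^1$. Use each minimiser on $I$ as a competitor in the other problem. Then \eqref{eq:Blip} gives $|\gamma_L-\cb(\ell)|\le16\mathrm e^{-L}$.

It remains to evaluate $\cb(\ell)$. Expanding the generating function $(1+uz)^2(1+vz)^2$ gives
\[
D(\ell(x),\ell(y))=\frac{2(u+v)}{(1+u)(1+v)}+\frac{4uv}{(1+u)^2(1+v)^2}.
\]
Also $\rho(x-y)\,dx\,dy=(u+v)^{-2}du\,dv$ and $\int\ell(1-\ell)=1$. So $\cb(\ell)=2A_1+4A_2-4$, where
\begin{align*}
A_1&=\int_0^\infty\!\!\int_0^\infty\frac{du\,dv}{(u+v)(1+u)(1+v)}=\int_0^\infty\frac{\log u}{u^2-1}\,du=\frac{\pi^2}4,\\
A_2&=\iint\rho(x-y)\rho(x)\rho(y)\,dx\,dy=\frac1{\pi^2}\int_0^\infty\frac{z^3}{\sinh^3z}\,dz .
\end{align*}
The last step is Fourier inversion, as $\rho$ has characteristic function $\pi t/\sinh(\pi t)$. Since $(1/\sinh)''=1/\sinh+2/\sinh^3$, two integrations by parts give
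\[
2\int_0^\infty\frac{z^3\,dz}{\sinh^3z}=6\int_0^\infty\frac{z\,dz}{\sinh z}-\int_0^\infty\frac{z^3\,dz}{\sinh z}=\frac{3\pi^2}2-\frac{\pi^4}8 .
\]
Thus $A_2=3/4-\pi^2/16$, and $\cb(\ell)=\pi^2/2+3-\pi^2/4-4=\pi^2/4-1$.
\end{proof}

\section{The Sharp Constants, Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In either model, the \emph{cost} of a point under a labelling $X$ is $\chi$ applied to the signs of its four edges. Let $H(X)$ be the total cost of all points. In the vertex model this is the number of mixed points, and in the edge model it is at least that number.

The cost of a point is a concave function of its number of positive edges. Hence $H$ is submodular:
\[
H(X\cup X')+H(X\cap X')\le H(X)+H(X').
\]
Changing one sign changes the cost of a point by at most $1$, and so changes $H$ by at most $2$.

We first find the least cost of passing from negative to positive signs inside one window. We then show that every balanced labelling pays this cost, and that the optimal labellings of successive windows form a sweep of the graph.

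\subsection{The Cheapest Labelling of a Window}\label{sec:window}

A labelling is \emph{admissible} for $J$ if it gives every frozen edge its label. By submodularity, the admissible labellings minimising $H$ are closed under union. Let $X_J$ be the largest of them.

\begin{lemma}\label{lem:window}
In either model, fix $L,\eps>0$. There is a constant $\beta$ such that, with exponential probability, the window $J=J(a,L)$ satisfies the following.
\begin{enumerate}[label=(\roman*)]\itemsep=0pt
\item $|H(X_J)-\gamma_Lw|\le\eps w$.
\item The number of free edges in $X_J$ is within $\eps w$ of $\beta w$.
\item At most $\eps w$ points lie on a pair of parallel free edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Points outside $G^J$ cost nothing in an admissible labelling, so we work in $G^J$. For a slot $e$ of a vertex $v$ we define \emph{messages} $m_r^\pm(v,e)$. If $e$ holds a stub, the message is its label. If $e$ holds an edge $uv$, then $m_0^\pm(v,e)=\pm1$, and $m_r^\pm(v,e)$ is $g$ applied to the messages $m_{r-1}^\pm(u,e')$ at the other three slots $e'$ of $u$.

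Fix a large $r$ and write $m=m_r^+$. Call $v$ \emph{settled} if its ball of radius $r+1$ is a tree and $m_r^+(v,e)=m_r^-(v,e)$ at all four slots. Let $s_e$ be the sign of $e$ in $X_J$.

\begin{claim}
If $v$ is settled, then its cost in $X_J$ equals $\chi\big((m(v,e))_e\big)-\sum_e\one[m(v,e)s_e<0]$, where $e$ runs over its slots. If both ends of a free edge $e=uv$ are settled, then $s_e=1$ exactly when $m(u,e)+m(v,e)\ge0$.
\end{claim}

\begin{poc}
For $t\in\{\pm1\}$ and $m_1,m_2,m_3\in\ca$ we have
\begin{equation}\label{eq:dp}
\min_{t_1,t_2,t_3\in\{\pm1\}}\Big(\chi(t,t_1,t_2,t_3)+\sum_{i=1}^3\one[m_it_i<0]\Big)=\chi(t,m_1,m_2,m_3).
\end{equation}
Indeed, changing one sign changes $\chi$ by at most $1$, so it is optimal to take $t_i=m_i$ whenever $m_i\ne0$. Any remaining $t_i$ can be set equal to $t$. In particular, the minimum is unaffected if some $t_i$ with $m_i\neq0$ are required to equal $m_i$. The analogous identity holds when all four arguments are minimised. By the definition of $g$, the right side of \eqref{eq:dp} is $\one[g(m_1,m_2,m_3)t<0]$ plus a term independent of $t$.

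Let $v$ be settled and let $e$ be a free edge at $v$. The \emph{branch} behind $e$ consists of the vertices reached from $v$ through $e$ within distance $r$. Hold the edges leaving the far end of the branch at their signs in $X_J$. Applying \eqref{eq:dp} from the leaves inwards, the least total cost of the branch, given that $e$ has sign $t$, is a constant plus $\one[\tilde mt<0]$. Here $\tilde m$ is computed by the message recursion, with the held signs as initial values. Since $g$ is monotone, $m_r^-(v,e)\le\tilde m\le m_r^+(v,e)$, and so $\tilde m=m(v,e)$.

The labelling $X_J$ is optimal given the held signs. Using all the branches at $v$, its signs at $v$ minimise $\chi((t_e)_e)+\sum_e\one[m(v,e)t_e<0]$ subject to the stubs. The minimum is $\chi((m(v,e))_e)$, which is the first assertion.

Using instead the two branches on either side of $e=uv$, the sign $s_e$ minimises $\one[m(u,e)t<0]+\one[m(v,e)t<0]$. A tie is resolved by $s_e=1$, because $X_J$ is the largest minimiser. This is the second assertion.
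\end{poc}

For a free edge $e=uv$ with settled ends, the claim implies
\[
\one[m(u,e)s_e<0]+\one[m(v,e)s_e<0]=\one[m(u,e)m(v,e)<0].
\]
Stubs contribute nothing to the sum in the claim. So if $B$ is the number of unsettled vertices, then with absolute implied constants
\begin{align}
H(X_J)&=\sum_v\chi\big((m(v,e))_e\big)-\sum_{e=uv\text{ free}}\one[m(u,e)m(v,e)<0]+O(B),\label{eq:bethe}\\
|\{e\in X_J:e\text{ free}\}|&=\sum_{e=uv\text{ free}}\one[m(u,e)+m(v,e)\ge0]+O(B).\label{eq:size}
\end{align}
Share each edge term equally between the two ends of the edge. Then $B$ and the main terms of \eqref{eq:bethe} and \eqref{eq:size} are sums of local functions, say $\Lambda_0,\Lambda_1,\Lambda_2$ respectively.

In $T_{x,y}$ the four messages $m_r^\pm$ at the root are independent. By induction on $r$, the horizontal ones have law $\nu_x^{r,\pm}$ and the vertical ones have law $\nu_y^{r,\pm}$. Since $m_r^-\le m_r^+$, Lemma \ref{lem:unique} and dominated convergence give $\langle\Lambda_0\rangle\to0$ as $r\to\infty$.

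Next let $e=uv$ be a horizontal edge at the root $v$, so that $|x|\le L$. The message $m(u,e)$ is $g$ applied to the messages $m^+_{r-1}$ at the other three slots of $v$. It is independent of $m(v,e)$, and after averaging over $y$ with weight $\rho(x-y)$ it has law $(\Phi\nu^{r-1,+})_x=\nu_x^{r,+}$. So each of the four slots contributes $\frac12\int2\nu_x^{r,+}(1)\nu_x^{r,+}(-1)\,dx$ to the subtracted term of $\langle\Lambda_1\rangle$. Comparing with \eqref{eq:energy},
\[
\langle\Lambda_1\rangle=\cb(\nu^{r,+})\to\gamma_L\qquad\text{as }r\to\infty.
\]
Take $r$ large and $\beta=\langle\Lambda_2\rangle$. Lemma \ref{lem:local} now gives (i) and (ii). It also gives (iii), because the points in (iii) are unsettled.
\end{proof}

Enlarging the window enlarges the family of admissible labellings. So by (i), $\gamma_L$ is non-negative and non-increasing in $L$. Let $\gamma=\lim_{L\to\infty}\gamma_L$. In the edge model $\gamma=\kappa$ by Lemma \ref{lem:kappa}, and in the vertex model we define $\tau=\gamma$.

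As $\chi_{\mathrm e}\le2\chi_{\mathrm v}$, we have $\tau\ge\kappa/2$. The labelling that is positive exactly on the indices above $a$ is admissible. Up to $O(1)$ exceptions, its mixed points are those with one coordinate on each side of $a$. By Lemma \ref{lem:counts} there are $(2\log2+o(1))w$ of these w.h.p., so $\tau\le2\log2$.

\subsection{Lower Bound on Balanced Cuts}

Parallel edges are merged in $\cp(n,q)$, so we must avoid counting them twice. Let $H^\circ(X)$ be the total cost of the points that lie on no pair of parallel edges.

\begin{lemma}\label{lem:lower}
In either model, fix $0<\eps<\zeta<1$. W.h.p., every labelling $X$ that has $H(X)\le4w$ and gives each sign to at least $\zeta n$ edges satisfies $H^\circ(X)\ge(\gamma-O(\eps))w$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Choose $M\ge1$ with $\mathrm e^{-M}\le\eps$, take $\delta$ from Lemma \ref{lem:pure}, and put $L=3M(8/\delta+3)$. W.h.p.\ the following hold at every centre: Lemma \ref{lem:pure}; Lemma \ref{lem:window} for this $L$; and Lemma \ref{lem:counts} for the finitely many quadrants used below.

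Cover all but $o(n)$ elements of $[n]$ by consecutive disjoint windows $J(a,M)$. Each has between $w$ and $3Mw$ elements. There are at most $4w$ mixed points, each with coordinates in at most two windows. So by Lemma \ref{lem:pure}, all but at most $8/\delta$ windows are $\eps$-positive or $\eps$-negative. Both kinds occur, since otherwise one sign would appear on at most $\eps n+o(n)$ edges.

Hence there are an $\eps$-negative window $J(a,M)$ and an $\eps$-positive window $J(b,M)$ with $|b-a|\le3M(8/\delta+1)w$. Reversing all signs if necessary, assume $a<b$. Obtain $X'$ from $X$ by making every edge of index at most $a$ negative and every edge of index at least $b$ positive. Then $X'$ is admissible for $J(a,L)$, so by Lemma \ref{lem:window}(i),
\begin{equation}\label{eq:Xprime}
H(X')\ge(\gamma_L-\eps)w\ge(\gamma-\eps)w .
\end{equation}
We bound $H(X')$ from above by considering a point whose coordinates, in increasing order, are $i\le j$.

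\emph{Case (i): $j\le a$ or $i>b$.} The point costs nothing in $X'$.

\emph{Case (ii): $a+1<i\le j<b$.} The point has the same cost in $X$ and $X'$. Its edges are free for $J(a,L)$, so by Lemma \ref{lem:window}(iii) at most $\eps w$ such points lie on parallel edges. The total cost of this case is at most $H^\circ(X)+2\eps w$.

\emph{Case (iii): $i\le a+1\le j$.} Apart from $O(1)$ exceptions, such points with a coordinate outside $J(a,M)$ lie in four quadrants, each of mass $\log(1+\mathrm e^{-M})\le\eps$. By Lemma \ref{lem:counts} there are $O(\eps w)$ of them. As $J(a,M)$ is $\eps$-negative, all but $O(\eps w)$ of the others have four negative edges in $X$, and hence also in $X'$. The total cost of this case is $O(\eps w)$.

\emph{Case (iv): $i\le b\le j$.} The same argument with $J(b,M)$ gives total cost $O(\eps w)$.

These cases cover all points. So $H(X')\le H^\circ(X)+O(\eps w)$, and \eqref{eq:Xprime} completes the proof.
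\end{proof}

\subsection{Upper Bound on Cutwidth and Pathwidth}

\begin{lemma}\label{lem:upper}
For fixed $\eps>0$, w.h.p.\ $\cw(\cp(n,q))\le(\kappa+7\eps)w$ and $\pw(\cp(n,q))\le(\tau+7\eps)w$.
\end{lemma}

\begin{proof}
To avoid the ends of the permutation we embed it in a longer one. Let $\sigma\sim\mu_{8n^2,q}$. Our standing assumptions hold with $8n^2$ in place of $n$, and for large $n$ every integer in $[n^2,7n^2]$ is a centre. Let $G'$ be the subgraph of $G_\sigma$ induced by the points with both coordinates in $[2n^2,6n^2]$.

By Lemma \ref{lem:mallows}, the pattern of columns $4n^2+1,\dots,4n^2+n$ has law $\mu_{n,q}$, and w.h.p.\ $|\sigma(i)-i|\le n^2/2$ for all $i$. In that event the subdivision given by this pattern lies in $G'$. So it suffices to bound the widths of $G'$.

In either model choose $L$ with $\gamma_L\le\gamma+\eps$, and write $X_a=X_{J(a,L)}$. W.h.p.\ Lemma \ref{lem:window} holds for all $a\in[n^2,7n^2]$.

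The labelling $X_a\cup X_{a+1}$ is admissible for $J(a,L)$, and $X_a\cap X_{a+1}$ is admissible for $J(a+1,L)$. By submodularity both are minimisers. Since $X_a$ is the largest minimiser, $X_{a+1}\subseteq X_a$. The numbers of frozen positive edges for the two windows differ by $2$, so Lemma \ref{lem:window}(ii) gives
\[
|X_a\setminus X_{a+1}|\le2\eps w+2 .
\]
We can therefore pass from $X_{7n^2}$ to $X_{n^2}$ by adding one edge at a time, through labellings of cost at most
\[
h:=(\gamma+2\eps)w+2(2\eps w+2).
\]
At the start all edges at vertices of $G'$ are negative, and at the end all are positive.

In the vertex model, form one bag at each step, consisting of the currently mixed vertices of $G'$ and the ends in $G'$ of the edge just added. A vertex lies in the bags from the addition of its first edge to the addition of its last. So this is a path decomposition of $G'$, with bags of size at most $h+2$.

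In the edge model, order the vertices of $G'$ by the step at which they receive their third positive edge. At a given step let $A$ be the set of vertices that have done so, and consider an edge $uv$ with $u\in A$ and $v\notin A$. The cost of $u$ is its number of negative edges, and the cost of $v$ is its number of positive edges. So $uv$ is counted by $H$ at one of its ends, and at most $h$ edges of $G'$ leave $A$. Each step adds at most two vertices to $A$, so $\cw(G')\le h+4$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have $(1-q)w\to1$, and the bounds on $\tau$ were proved in Section \ref{sec:window}. By \eqref{eq:widths} and Lemma \ref{lem:upper}, it remains to show that w.h.p.\ $\bis\ge(\kappa-o(1))w$ and $\sep_\alpha\ge(\tau-o(1))w$. Since $\kappa,\tau<2$, we need only consider cuts of size at most $2w$.

Let $(A,B)$ be a bisection of $\cp(n,q)$ with $k\le2w$ crossing edges. Let $X$ be the set of edges of $G_\sigma$ with an end in $A$, and use the edge model. For large $n$, each sign appears on at least $n/2$ edges. Points of $A$ cost nothing, and a point of $B$ costs at most the number of edges joining it to $A$. So $H(X)\le2k\le4w$ and $H^\circ(X)\le k$. Lemma \ref{lem:lower} gives $k\ge(\kappa-O(\eps))w$.

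Now let $A\cup S\cup B$ be a partition as in the definition of $\sep_\alpha$, with $|S|\le2w$. Define $X$ in the same way, and use the vertex model. Both $A$ and $B$ have at least $(1-\alpha)n-2w$ points, so for large $n$ each sign appears on at least $(1-\alpha)n$ edges. Every mixed point lies in $S$, so $H^\circ(X)\le H(X)\le|S|$. Lemma \ref{lem:lower} gives $|S|\ge(\tau-O(\eps))w$.

As $\eps>0$ is arbitrary, the theorem follows.
\end{proof}

\section{Conclusion \& Open Problems}\label{sec:open}

The order of the treewidth and cutwidth of $\cp(n,q)$ is now known for every $q$, and their asymptotics are known when $\log n\ll1/(1-q)\ll n$. In that range the ratio $\cw/\trw$ tends to a constant strictly greater than $1$.

We have not found a closed form for $\tau$. A coarse numerical solution of the cavity equation suggests $\tau\approx1.01$, but this is not proved. It would be interesting to know whether the vertex model has an exact solution, as the edge model does.

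We also leave open the leading constants in the two outer regimes. When $1/(1-q)=O(\log n)$, the upper bound in Theorem \ref{thm:order} is affected by rare windows, so one expects a large deviation problem. When $1/(1-q)=\Omega(n)$ the graph is an expander, and at $q=1$ the question is closely related to the bisection width of random $4$-regular graphs.

\end{document}
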